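\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newenvironment{pf}{\begin{trivlist}\item[\hspace{\labelsep}\bf Proof:]}{\hfill$\Box$\end{trivlist}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lb}{\lambda\beta}
\newcommand{\lbe}{\lambda\beta\eta}
\newcommand{\cI}{\mathsf{I}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cF}{\mathsf{F}}
\newcommand{\orb}{\mathsf{O}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\red}{\twoheadrightarrow}

\title{Finite and Effective Meet-Irreducibility\\ of Lambda Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies two irreducibility properties of equational theories of the
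untyped $\lambda$-calculus. A theory is \emph{meet-irreducible} if any two
equations outside it have a common consequence outside it. It is
\emph{effectively meet-irreducible} if the same holds for any recursively
enumerable set of equations.

We show that $\beta$-conversion is meet-irreducible, as conjectured by
Manzonetto and Salibra, and that it is even effectively meet-irreducible. Both
results hold for every theory in a simple syntactic format, which also covers
$\beta\eta$-conversion and a continuum of other theories. For each of these we
obtain an exact criterion for a class of models to be complete.
\end{abstract}

\section{Introduction}

A \emph{$\lambda$-theory} is a congruence on untyped $\lambda$-terms that
contains $\beta$-conversion \cite{Bar84}. Every model of the $\lambda$-calculus
induces one, and so does every notion of observation that is invariant under
conversion. Ordered by inclusion, the $\lambda$-theories form a complete lattice
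in which the meet is intersection. Its least element is $\beta$-conversion
itself, denoted $\lb$. The least extensional theory is $\beta\eta$-conversion,
denoted $\lbe$.

Intersections arise whenever several models are used together. A class of models
is \emph{complete} for a theory $\T$ if the equations valid in all its members
are exactly those of $\T$. This may happen although each member validates too
many equations, provided that no surplus equation is shared by all members. A
theory is \emph{meet-irreducible} if it is not the intersection of two strictly
larger theories. For such a theory, finitely many models can never make up for
each other's defects.

Consider for instance the equations $\Omega=\lambda xy.x$ and
$\Omega=\lambda xy.y$, where $\Omega$ is $(\lambda x.xx)(\lambda x.xx)$. Each can
be added consistently to $\lb$ \cite{Jac75}, but together they are inconsistent.
Meet-irreducibility of $\lb$ demands that there nevertheless be a pair of
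inconvertible terms whose equality follows from either of them.

The lattice of $\lambda$-theories is known to be rich. {\sc Visser} \cite{Vis80}
showed that it embeds every countable partial order, and {\sc Salibra}
\cite{Sal01} that it is not modular. Its study by means of universal algebra was
continued by {\sc Lusin \& Salibra} \cite{LS04} and is surveyed by
{\sc Manzonetto \& Salibra} \cite{MS10}, who conjectured that $\lb$ is
meet-irreducible.

As far as we know, no proof of this conjecture has appeared. Here we prove it,
and strengthen it in two directions. First, the result holds for all theories in
the \emph{$\Omega$-format}: those presented by a Church--Rosser extension of
$\beta$- or $\beta\eta$-reduction with rules for closed terms headed by $\Omega$.
Second, it extends from two equations to any recursively enumerable (r.e.) set
of equations. For $\lb$ and $\lbe$ this is optimal, since it fails for a co-r.e.\
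set. It follows that a class of models of a theory $\T$ in the format is complete
for $\T$ iff every r.e.\ set of equations outside $\T$ is refuted, all at once,
by a single member of the class.

The closest earlier work is that of {\sc Statman} \cite{Sta99} and
{\sc Statman \& Barendregt} \cite{SB99}, which builds on the terms that
{\sc Plotkin} \cite{Plo74} used to refute the $\omega$-rule. They realise r.e.\
partitions of the closed terms as the fibres of a combinator. In particular, for
pairwise inconvertible closed terms $M,M',N,N'$ they obtain a closed term $H$
with $HM=_\beta HM'\neq_\beta HN=_\beta HN'$. It seems to have gone unnoticed
that this already yields the conjecture: given two equations $P=Q$ and $U=V$
outside $\lb$, take for $M,M',N,N'$ the pairs $\pair{\num 0}{P}$,
$\pair{\num 1}{U}$, $\pair{\num 0}{Q}$, $\pair{\num 1}{V}$ and consider the
equation $HM=HN$. Their partition theorem offers a similar route to r.e.\ sets of
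equations over $\lb$. The proofs below use neither result. They supply one
explicit common consequence that works simultaneously for $\lb$, for $\lbe$ and
for all other theories in the format, most of which are not r.e.

Our method is to let a term iterate a function forever, without producing output
and without recording how many rounds have passed. Two such terms are convertible
iff their orbits meet. Iterating the swap of a pair gives \emph{unordered} pairs,
and with these the disjunction of two equations can be written as one equation. A
second iteration collects infinitely many disjuncts.

The terms involved are unsolvable. The method therefore says nothing about
\emph{sensible} theories, which equate all unsolvable terms. We do not settle
whether the least sensible theory, or the theory of B\"ohm trees, is
meet-irreducible.

\section{Lambda theories and their equations}

We follow the conventions of \cite{Bar84}. Terms are taken up to renaming of
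bound variables, and $\equiv$ denotes syntactic identity. Put
$\cI\equiv\lambda x.x$, $\cK\equiv\lambda xy.x$, $\cF\equiv\lambda xy.y$,
$\omega\equiv\lambda x.xx$ and $\Omega\equiv\omega\omega$. Write $G^0X\equiv X$
and $G^{n+1}X\equiv G(G^nX)$. Every term can be written in exactly one way as
$HN_1\cdots N_k$ with $k\geq0$ and $H$ not an application; we call $H$ its
\emph{head}.

\begin{definition}[Theories]\rm
A \emph{$\lambda$-theory} is an equivalence relation on terms that contains
$\beta$-conversion and is compatible with application and abstraction. We write
$M=_\T N$ for $(M,N)\in\T$. A theory is \emph{consistent} if it does not relate
all terms.

An \emph{equation} is a pair of closed terms. It is \emph{new} for $\T$ if it
does not belong to $\T$. The least $\lambda$-theory containing $\T$ and the
equation $e$ is denoted $\T+e$, and likewise for sets of equations.
\end{definition}

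Since $M=_\T N$ iff $\lambda x.M=_\T\lambda x.N$, a theory is closed under
substitution and is determined by its equations. In particular, each theory that
strictly contains $\T$ contains an equation that is new for $\T$.

\begin{definition}[Pairs and numerals]\rm
Let $\pair XY\equiv\lambda z.zXY$, with $z$ fresh. The \emph{numerals} are
$\num0\equiv\cI$ and $\num{n+1}\equiv\pair{\cF}{\num n}$.
\end{definition}

One has $\pair XY\cK=_\beta X$ and $\pair XY\cF=_\beta Y$. So pairing is
injective modulo every $\lambda$-theory. The numerals are distinct closed
$\beta\eta$-normal forms.

We write $\red$ for the reflexive and transitive closure of a relation $\to$.
The following classical facts are all that we need.
\begin{itemize}
\item[(A)] Both $\beta$- and $\beta\eta$-reduction are Church--Rosser
\cite[\S3.2, \S3.3]{Bar84}.
\item[(B)] (Hindley--Rosen.) Let $\to_1$ and $\to_2$ be Church--Rosser. Suppose
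that whenever $M\to_1M_1$ and $M\to_2M_2$, there is an $N$ with $M_1\red_2N$ and
either $M_2\to_1N$ or $M_2\equiv N$. Then ${\to_1}\cup{\to_2}$ is Church--Rosser
\cite[\S3.3]{Bar84}.
\item[(C)] (Kleene.) For each computable sequence $P_0,P_1,\ldots$ of closed
terms there is a closed term $P$ with $P\,\num n=_\beta P_n$ for all $n$
\cite[\S6.3, \S8.1]{Bar84}.
\item[(D)] The set of equations in a consistent $\lambda$-theory is undecidable
\cite[\S6.6]{Bar84}.
\end{itemize}

\section{Irreducibility properties}

Let $\T$ be a consistent $\lambda$-theory. An equation $d$ is a \emph{common
consequence} over $\T$ of a set $E$ of equations if $d\in\T+e$ for each
$e\in E$.

\begin{definition}[Meet-irreducibility]\rm
$\T$ is \emph{meet-irreducible} if, for all $\lambda$-theories $\T_1$ and $\T_2$,
the equality $\T_1\cap\T_2=\T$ implies $\T_1=\T$ or $\T_2=\T$.
\end{definition}

Equivalently, any two new equations $e_1,e_2$ have a new common consequence. For
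one direction take $\T_i=\T+e_i$. For the other, pick a new equation $e_i$ from
each of two theories $\T_i$ that strictly contain $\T$.

\begin{definition}[Effective and complete irreducibility]\rm
$\T$ is \emph{effectively meet-irreducible} if each nonempty r.e.\ set of new
equations has a new common consequence. It is \emph{completely meet-irreducible}
if the set of all new equations has one.
\end{definition}

Complete meet-irreducibility implies effective meet-irreducibility, which in turn
implies meet-irreducibility.

\begin{example}\rm
A maximal consistent theory is completely meet-irreducible, since $(\cK,\cF)$
follows from every new equation. On the other hand, the theories
$\lb+(\Omega,\cK)$ and $\lb+(\Omega,\cF)$ are incomparable, being consistent but
jointly inconsistent. Hence their intersection is a consistent r.e.\ theory that
is not meet-irreducible.
\end{example}

For r.e.\ theories, such as $\lb$ and $\lbe$, the strongest of the three
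properties is out of reach.

\begin{proposition}\label{pr:complete}\rm
No consistent r.e.\ $\lambda$-theory is completely meet-irreducible.
\end{proposition}
\begin{pf}
Let $\T$ be r.e., and suppose that $d$ is a new common consequence of all new
equations. If $e$ is new then $d\in\T+e$. If $e$ is not new then $\T+e=\T$, so
$d\notin\T+e$. The condition $d\in\T+e$ is r.e.\ in $e$. Thus the equations
outside $\T$ are r.e., as are those inside $\T$. This contradicts (D).
\end{pf}

\section{The $\Omega$-format}

\begin{definition}[$\Omega$-rules; $\Omega$-format]\label{df:format}\rm
An \emph{$\Omega$-rule} is a pair $L\to Z$ of closed terms with
$L\equiv\Omega N_1\cdots N_k$ for some $k\geq0$. For a set $\delta$ of such
rules, $M\to_\delta N$ means that $N$ arises from $M$ by replacing one occurrence
of some $L$ by $Z$, where $(L\to Z)\in\delta$.

A $\lambda$-theory is in the \emph{$\Omega$-format} if it is the equivalence
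relation generated by a Church--Rosser relation of the form
${\to_\beta}\cup{\to_\delta}$ or ${\to_{\beta\eta}}\cup{\to_\delta}$, where
$\delta$ is a set of $\Omega$-rules.
\end{definition}

The set $\delta$ need not be r.e. A $\beta\eta$-normal form has no subterm
$\Omega$, so it admits no step at all. Hence a theory in the $\Omega$-format
keeps distinct $\beta\eta$-normal forms apart. In particular it is consistent,
separates $\cK$ from $\cF$, and separates any two numerals.

The next proposition provides examples. Its proof is the familiar Church--Rosser
argument for the consistency of $\Omega=Z$; cf.\ \cite[\S15.3]{Bar84}.

\begin{proposition}\label{pr:examples}\rm
Let $\T_0$ be $\lb$ or $\lbe$. The following theories are in the $\Omega$-format:
\begin{enumerate}
\item $\T_0$ itself;
\item $\T_0+(\Omega,Z)$, for any closed term $Z$;
\item $\T_0+\{(\Omega\,\num n,Z_n)\mid n\in\mathbb N\}$, for any sequence
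$Z_0,Z_1,\ldots$ of closed terms.
\end{enumerate}
\end{proposition}
\begin{pf}
Let $\to_1$ be $\to_\beta$ or $\to_{\beta\eta}$, as appropriate, and let $\delta$
consist of the added equations, read from left to right. The equivalence
generated by ${\to_1}\cup{\to_\delta}$ is the theory in question. It remains to
check the hypotheses of (B).

The relation $\to_1$ is Church--Rosser by (A). Each left-hand side in $\delta$
has a single rule, and none is a proper subterm of a left-hand side. So distinct
$\delta$-redexes in a term are disjoint, and $\to_\delta$ is Church--Rosser.

Let $M\to_1M_1$ by contraction of a redex $R$, and $M\to_\delta M_2$ by
replacement of an occurrence of $L$ by $Z$.
\begin{itemize}
\item Suppose that $R$ lies within $L$. The only $\beta\eta$-redex in $L$ is
$\Omega$, which contracts to itself. So $M_1\equiv M$, and one can take
$N\equiv M_2$.
\item Otherwise $L$ is disjoint from $R$ or is a proper subterm of $R$. In the
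latter case, if $R\equiv(\lambda x.B)C$ then $L$ lies within $B$ or $C$, as it is
an application; and if $R\equiv\lambda x.Bx$ then $L$ lies within $B$, as it is
closed. Since $Z$ is closed too, $R$ is still a redex after the replacement. Let
$N$ result from contracting it in $M_2$. Substitution does not affect $L$ or $Z$,
so replacing the copies of $L$ in $M_1$ by $Z$ yields $M_1\red_\delta N$.
\end{itemize}
\end{pf}

Choosing each $Z_n$ from $\{\cK,\cF\}$ gives a continuum of distinct theories in
the format.

\section{Orbit terms}

\begin{definition}[Orbit terms]\rm
For a closed term $G$ and any term $X$, let
\[
A_G\equiv\lambda xa.\,a\,(Gx)\,a
\qquad\mbox{and}\qquad
\orb_G(X)\equiv A_G\,X\,A_G .
\]
\end{definition}

This is a variant of the self-application in Turing's fixed-point combinator. It
satisfies
\begin{equation}\label{eq:step}
\orb_G(X)\;\to_\beta\;(\lambda a.\,a\,(GX)\,a)\,A_G\;\to_\beta\;\orb_G(GX).
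\end{equation}
Placing $X$ between the two copies of $A_G$ prevents the loop from being unrolled
in advance. This keeps the reducts easy to describe.

\begin{lemma}\label{lem:orbit}\rm
Let $\T$ be in the $\Omega$-format and let $G$ be closed. Then
$\orb_G(X)=_\T\orb_G(Y)$ iff $G^mX=_\T G^nY$ for some $m,n\geq0$.
\end{lemma}
\begin{pf}
The implication from right to left follows from (\ref{eq:step}). For the
converse, let $\to$ be a Church--Rosser relation that presents $\T$ as in
Def.~\ref{df:format}. Note that every $\delta$-redex has head $\omega$.

Call a term a \emph{driver} if it has the form $\lambda xa.\,aBa$ with
$Gx\red B$. Steps introduce no free variables, so $a$ is not free in $B$. The
subterms of a driver that do not lie within $B$ are
\[
a,\qquad aB,\qquad aBa,\qquad \lambda a.\,aBa,\qquad \lambda xa.\,aBa .
\]
None of them is a $\beta$- or $\delta$-redex. The fourth is no $\eta$-redex,
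because $a$ is free in $aB$. Neither is the fifth, because its body is not an
application. Hence every step from a driver takes place in $B$ and yields a
driver.

Call a term a \emph{state with content $Z$} if it has one of the forms
\[
\mbox{(i)}\quad A\,Z\,A'
\qquad\qquad
\mbox{(ii)}\quad(\lambda a.\,aZa)\,A' ,
\]
where $A$ and $A'$ are drivers and, in (ii), $a$ is not free in $Z$. The head has
two arguments in (i) and one in (ii). So a state determines its content.

\emph{Claim.} A step from a state with content $Z$ leads to a state whose content
is $\T$-equal to $Z$ or to $GZ$.

A step within $A$, $A'$ or $Z$ preserves the form of the state, and preserves its
content modulo $\T$. Consider the remaining steps. None is a $\delta$-step, since
neither $A$ nor $\lambda a.\,aZa$ is $\omega$. None is an $\eta$-step, since $a$
is free in $aZ$. That leaves one $\beta$-step for each form.
\begin{itemize}
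\item In (i), with $A\equiv\lambda xa.\,aBa$, contracting $AZ$ gives
$(\lambda a.\,a\,B[Z/x]\,a)A'$. This has form (ii). From $B=_\T Gx$ one obtains
$B[Z/x]=_\T GZ$.
\item In (ii), contracting the whole term gives $A'ZA'$. This has form (i) and
content $Z$.
\end{itemize}
This proves the claim.

Now $\orb_G(X)$ is a state with content $X$. By the claim, each of its reducts is
a state whose content is $\T$-equal to $G^mX$ for some $m$. The same applies to
$\orb_G(Y)$. If the two terms are $\T$-equal, they have a common reduct. Its
content is $\T$-equal both to some $G^mX$ and to some $G^nY$.
\end{pf}

\section{A finite irreducibility result}

\begin{definition}[Unordered pairs]\rm
Let $W\equiv\lambda p.\pair{p\cF}{p\cK}$ and $[X,Y]\equiv\orb_W(\pair XY)$.
\end{definition}

\begin{lemma}\label{lem:unordered}\rm
One has $[X,Y]=_\beta[Y,X]$. If $\T$ is in the $\Omega$-format and
$[X,Y]=_\T[X',Y']$, then either $X=_\T X'$ and $Y=_\T Y'$, or $X=_\T Y'$ and
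$Y=_\T X'$.
\end{lemma}
\begin{pf}
Since $W\pair XY=_\beta\pair YX$, the first statement follows from
(\ref{eq:step}). Moreover, $W^m\pair XY$ converts to $\pair XY$ for even $m$ and
to $\pair YX$ for odd $m$. So the second statement follows from
Lemma~\ref{lem:orbit} and the injectivity of pairing.
\end{pf}

\begin{definition}[Disjunction of equations]\rm
For equations $e=(P,Q)$ and $d=(U,V)$, let $e\vee d$ be the equation
\[
\bigl(\;[\pair PU,\pair QV]\;,\;\;[\pair PV,\pair QU]\;\bigr).
\]
\end{definition}

Its two sides are the two ways of matching $P,Q$ with $U,V$.

\begin{lemma}\label{lem:or}\rm
Let $e$ and $d$ be equations.
\begin{enumerate}
\item Every $\lambda$-theory that contains $e$ or $d$ contains $e\vee d$.
\item Every theory in the $\Omega$-format that contains $e\vee d$ contains $e$ or
$d$.
\end{enumerate}
\end{lemma}
\begin{pf}
Let $e=(P,Q)$ and $d=(U,V)$.

1) If $U=_\T V$, the two sides of $e\vee d$ are $\T$-equal because $\T$ is a
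congruence. If $P=_\T Q$, then
\[
[\pair PU,\pair QV]=_\T[\pair QU,\pair PV]=_\beta[\pair PV,\pair QU].
\]

2) By Lemma~\ref{lem:unordered}, $\pair PU$ is $\T$-equal to $\pair PV$ or to
$\pair QU$. In the first case $U=_\T V$, and in the second $P=_\T Q$.
\end{pf}

\begin{theorem}\label{thm:finite}\rm
Every $\lambda$-theory in the $\Omega$-format is meet-irreducible. In particular,
$\lb$ and $\lbe$ are meet-irreducible.
\end{theorem}
\begin{pf}
Let $e$ and $d$ be new equations. Then $e\vee d$ is a common consequence by the
first part of Lemma~\ref{lem:or}, and it is new by the second part. The last
statement follows from Prop.~\ref{pr:examples}.
\end{pf}

\section{An effective irreducibility result}

Repeated use of $\vee$ handles any finite set of equations, but the resulting
equation changes whenever a disjunct is added. To obtain one equation for an
infinite set, we let an orbit term add the disjuncts one by one. This works
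because exchanging the sides of $d$ exchanges the sides of $e\vee d$.

\begin{theorem}\label{thm:effective}\rm
For each nonempty r.e.\ set $E$ of equations there is an equation $\bigvee E$
such that
\begin{enumerate}
\item every $\lambda$-theory that contains a member of $E$ contains $\bigvee E$,
and
\item every theory in the $\Omega$-format that contains $\bigvee E$ contains a
member of $E$.
\end{enumerate}
Hence every theory in the $\Omega$-format is effectively meet-irreducible.
\end{theorem}
\begin{pf}
Let $e_n=(P_n,Q_n)$, for $n\in\mathbb N$, be a computable enumeration of $E$,
possibly with repetitions. Define equations $d_n=(U_n,V_n)$ by $d_0=(\cK,\cF)$
and $d_{n+1}=e_n\vee d_n$. Thus
\begin{align*}
U_{n+1}&\equiv[\pair{P_n}{U_n},\pair{Q_n}{V_n}],\\
V_{n+1}&\equiv[\pair{P_n}{V_n},\pair{Q_n}{U_n}].
\end{align*}
Put
\[
X_n\equiv\pair{\num n}{\pair{U_n}{V_n}},\qquad
Y_n\equiv\pair{\num n}{\pair{V_n}{U_n}} .
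\]
By (C) there are closed terms $P$ and $Q$ with $P\,\num n=_\beta P_n$ and
$Q\,\num n=_\beta Q_n$ for all $n$. Define the closed terms
\begin{align*}
J&\equiv\lambda kuv.\,[\pair{Pk}{u},\pair{Qk}{v}],\\
G'&\equiv\lambda kuv.\,\pair{\pair{\cF}{k}}{\pair{Jkuv}{Jkvu}},\\
G&\equiv\lambda s.\,G'\,(s\cK)\,(s\cF\cK)\,(s\cF\cF).
\end{align*}
For all terms $U$ and $V$ they satisfy
\[
G\pair{\num n}{\pair UV}=_\beta
\pair{\num{n+1}}{\pair{J\,\num n\,UV}{J\,\num n\,VU}} .
\]
Moreover $J\,\num n\,U_nV_n=_\beta U_{n+1}$ and
$J\,\num n\,V_nU_n=_\beta V_{n+1}$. So $GX_n=_\beta X_{n+1}$ and
$GY_n=_\beta Y_{n+1}$, and by induction
\begin{equation}\label{eq:iterate}
G^nX_0=_\beta X_n\qquad\mbox{and}\qquad G^nY_0=_\beta Y_n .
\end{equation}
Let $\bigvee E$ be the equation $(\orb_G(X_0),\orb_G(Y_0))$.

1) Let $\T$ be any $\lambda$-theory with $e_n\in\T$. By Lemma~\ref{lem:or} one
has $d_{n+1}\in\T$, and therefore $X_{n+1}=_\T Y_{n+1}$. With (\ref{eq:step}) and
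(\ref{eq:iterate}) this gives
\[
\orb_G(X_0)=_\beta\orb_G(X_{n+1})=_\T\orb_G(Y_{n+1})=_\beta\orb_G(Y_0).
\]

2) Let $\T$ be in the $\Omega$-format, with $\bigvee E\in\T$. By
Lemma~\ref{lem:orbit} and (\ref{eq:iterate}), $X_m=_\T Y_n$ for some $m$ and $n$.
Comparing first components gives $\num m=_\T\num n$, so $m=n$. Comparing second
components then gives $U_n=_\T V_n$, that is, $d_n\in\T$. Let $j$ be least with
$d_j\in\T$. As $\T$ separates $\cK$ from $\cF$, one has $j>0$. Now
$d_j=e_{j-1}\vee d_{j-1}$ and $d_{j-1}\notin\T$. So $e_{j-1}\in\T$ by
Lemma~\ref{lem:or}.

Finally, let $\T$ be in the $\Omega$-format and let all members of $E$ be new for
$\T$. Then $\bigvee E$ is a common consequence of $E$ by 1), and it is new by 2).
\end{pf}

For $\lb$ and $\lbe$ the set of all new equations is co-r.e. So by
Prop.~\ref{pr:complete} the theorem does not extend to co-r.e.\ sets. It does
determine exactly which families of theories, of any cardinality, have a given
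theory in the format as their meet.

\begin{corollary}\label{cor:criterion}\rm
Let $\T$ be in the $\Omega$-format and let $(\T_i)_{i\in I}$ be a nonempty family
of $\lambda$-theories containing $\T$. Then $\bigcap_{i\in I}\T_i=\T$ iff for
every r.e.\ set $E$ of equations new for $\T$ there is an $i\in I$ with
$\T_i\cap E=\emptyset$.
\end{corollary}
\begin{pf}
Suppose that an r.e.\ set $E$ of new equations meets every $\T_i$. Then $E$ is
nonempty, and by Thm.~\ref{thm:effective} the equation $\bigvee E$ lies in every
$\T_i$ but not in $\T$. Conversely, if the intersection is not $\T$, it contains
a new equation $e$, and the r.e.\ set $\{e\}$ meets every $\T_i$.
\end{pf}

Taking for the $\T_i$ the theories of the members of a class of models gives the
completeness criterion announced in the introduction.

\begin{example}\rm
Assume that ZFC is consistent, and let $E$ be the set of equations $(P,Q)$ for
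which ZFC proves $P\neq_\beta Q$. This set is r.e. Its members are new for $\lb$,
because ZFC proves every true conversion. So the two sides of $\bigvee E$ are not
$\beta$-convertible. Yet they are equal in every model that identifies even one
pair of provably inconvertible closed terms.
\end{example}

Whether the least sensible theory $\mathcal H$ is meet-irreducible is left open.
Lemma~\ref{lem:orbit} fails for it: by (\ref{eq:step}) every orbit term has an
infinite head reduction, so $\mathcal H$ equates them all. The obvious repair is
to make the loop solvable, by letting it emit a constructor in each round. But
then a round turns $[X,Y]$ into a constructor applied to $[Y,X]$, rather than
into $[Y,X]$ itself, and the proof of Lemma~\ref{lem:unordered} breaks down. The
proofs of Lemma~\ref{lem:or} and Thm.~\ref{thm:finite} use nothing about
$[\,\cdot\,,\cdot\,]$ beyond that lemma. So a positive answer would follow from
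any term that forms unordered pairs modulo $\mathcal H$.

\end{document}
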